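\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ome}{\Omega}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of a height estimate for constant mean curvature graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of L.~Mazet's height estimate for constant mean
curvature graphs, with the same hypotheses and the same constant. A parity
count on a single line replaces the analysis of the boundary components.
\end{abstract}

\section*{Introduction}

Let $H$ be a positive number and $\Ome$ an open set of $\R^2$. An $H$-graph
over $\Ome$ is the graph of a solution of
\begin{equation*}\label{cmc}
\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=2H.
\tag{CMC}
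\end{equation*}
If $X$ is the position vector of the graph, $N$ its upward unit normal and
$\Delta$ its Laplacian, this equation reads $\Delta X=2HN$.

On bounded domains, the Dirichlet problem for \eqref{cmc} was studied by
J.~Serrin \cite{Se} and J.~Spruck \cite{Sp}. Solutions on strips were built by
P.~Collin \cite{Co} and R.~L\'opez \cite{Lo}, and L.~Mazet proved uniqueness
theorems on such domains in \cite{Ma1,Ma2}. These theorems rely on the main
result of \cite{Ma1}, a height estimate: if an $H$-graph crosses a vertical
slab of width greater than $\frac2H$, the two sides of its boundary, seen in
profile, come within $\frac2H$ of each other. The later length estimate for
stable surfaces \cite{Ma3} leads to a bound of the same kind, but with
$\frac{\pi}{H}$ in place of $\frac2H$, both for the width and for the distance.

The proof in \cite{Ma1} pushes a sphere horizontally against the graph. Its
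difficulty is to ensure that the first contact occurs on the upper side. For
this, the boundary components are compared by height, and one follows the order
in which a path meets them. The resulting bound is the width of the slab. A
second argument, which selects a suitable component of the domain in a narrower
slab, brings it down to $\frac2H$.

Here we keep Mazet's idea of a moving sphere, but we do not try to predict the
side of the contact. If the estimate fails, a count gives a horizontal line,
far from the boundary, that crosses the graph an odd number of times. Some
piece of the graph then separates the two ends of a tube around this line, and
we send the sphere from whichever end lies on its mean convex side. This last
step is the argument behind the plane separation lemma of W.~H.~Meeks \cite{Me}
(see also \cite[Theorem 3.11]{BGM}). Our contribution is the count, which
reduces the height estimate to that argument and gives $\frac2H$ at once.

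Section \ref{sec1} contains the statement of the estimate and its complete
proof. Section \ref{sec2} deals with the domains that occur in the uniqueness
theorems.

\section{The height estimate}
\label{sec1}

For a function $u$ on $\overline{\Ome}$, we set
$$
F(x,y)=\big(x,u(x,y)\big).
$$
The distance $d(A,B)$ between two subsets of $\R^2$ is the infimum of $|p-q|$
for $p\in A$ and $q\in B$.

Besides Sard's theorem for functions of one variable, we use the classical
separation property of surfaces. \emph{Let $C\subset\R^3$ be open and convex.
Let $S$ be a connected embedded surface without boundary which is a closed
subset of $C$, with a unit normal field $N$. Then $C\setminus S$ is the
disjoint union of two open sets $W^+$ and $W^-$ such that, along $S$, $N$
points into $W^+$ and $-N$ into $W^-$.} We recall the reason. A loop in $C$ is
contractible, so it meets $S$ an even number of times if it is transverse to
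$S$ \cite[Chapter 2, \S4]{GP}. The points of $C\setminus S$ can thus be sorted
by the parity of the number of crossings of a path from a base point. The two
local sides of $S$ get opposite parities, and the parity on the side of $N$ is
constant because $S$ is connected.

\begin{lem}\label{even}
Let $\Ome$ be a bounded open set and $u$ a solution of \eqref{cmc} on $\Ome$,
continuous on $\overline{\Ome}$. Suppose that
$$
d\big((x_0,z_0),F(\partial\Ome)\big)>\frac1H
$$
and that $z_0$ is a regular value of $y\mapsto u(x_0,y)$. Then the number of
solutions of $u(x_0,y)=z_0$ is finite and even.
\end{lem}

\begin{proof}
Choose $r$ and $R$ with $\frac1H<r<R<d\big((x_0,z_0),F(\partial\Ome)\big)$. Let
$L$ be the line $\{x=x_0,\ z=z_0\}$, let $C$ be the open solid cylinder of axis
$L$ and radius $R$, and let $\Sigma$ be the graph of $u$ over $\Ome$. The graph
over $\overline{\Ome}$ is compact and its part over $\partial\Ome$ misses $C$.
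So $\Sigma\cap C$ is a bounded surface without boundary, closed in $C$. The
solutions of $u(x_0,y)=z_0$ correspond to the points of $L\cap\Sigma$. This
intersection is compact and transverse, hence finite.

Suppose that it has an odd number of points. Then $L$ crosses some connected
component $S$ of $\Sigma\cap C$ an odd number of times. We disregard the other
components and write $C\setminus S=W^+\cup W^-$, with $N$ the upward normal. At
each crossing $L$ passes from one of these sets to the other, so one of its two
ends lies in $W^+$.

Take a closed ball of radius $r$ centered far out on that end, and slide it
along $L$ until it first meets $S$, at a point $p$. There is a first contact
because the points of $S$ within distance $r$ of $L$ form a non-empty compact
set. Until then the ball stays in $W^+$, so at the contact its interior is
still in $W^+$. If $c$ is its center, the function $|X-c|^2$ on $S$ attains its
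minimum $r^2$ at $p$. Thus $c-p$ is normal to $S$ and, since it points into
$W^+$, we have $c-p=rN(p)$. At $p$, we obtain
$$
0\le\Delta|X-c|^2=4+4H\langle p-c,N(p)\rangle=4-4Hr<0,
$$
a contradiction.
\end{proof}

We now recall the setting of \cite{Ma1}. Let $\Ome$ be a connected open subset
of the rectangle $R_{a,b}=[-a,a]\times[-b,b]$ with piecewise smooth boundary.
We assume that $\partial\Ome$ meets both sides $x=\pm a$ and neither of the
sides $y=\pm b$. Let $\Lambda$ consist of the closures of the components of
$\partial\Ome\cap\{|x|<a\}$. Two elements of $\Lambda$, called $\gamma_1$ and
$\gamma_2$, are arcs going from the side $x=-a$ to the side $x=a$. Any other
element is a closed curve or an arc with both ends on the same side.

The height estimate is the following statement \cite[Theorem 2]{Ma1}.

\begin{thm}\label{estim}
Let $a>\frac1H$, $b>0$, and let $\Ome\subset R_{a,b}$ be as above. Split
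$\Lambda$ into two disjoint families $\Lambda_1\ni\gamma_1$ and
$\Lambda_2\ni\gamma_2$, and put $\Gamma_i=\bigcup_{\gamma\in\Lambda_i}\gamma$.
Then every solution $u$ of \eqref{cmc} on $\Ome$ which is continuous on
$\overline{\Ome}$ satisfies
$$
d\big(F(\Gamma_1),F(\Gamma_2)\big)\le\frac2H.
$$
\end{thm}

\begin{proof}
Suppose that this distance is greater than $\frac2H$. We look for a point
$(x_0,z_0)$ that contradicts Lemma \ref{even}.

By Sard's theorem, there is $x_0$ with $|x_0|<a-\frac1H$ such that the line
$\ell=\{x=x_0\}$ avoids the corners of $\partial\Ome$ and is transverse to
$\partial\Ome$. Then $\ell\cap\overline{\Ome}$ is a finite union of disjoint
segments, whose end points are the points of $\ell\cap\partial\Ome$. We number
these points $q_1,\dots,q_{2n}$ \emph{by height}:
$$
u(q_1)\le u(q_2)\le\dots\le u(q_{2n}).
$$
The arcs $\gamma_1$ and $\gamma_2$ each cross $\ell$ an odd number of times,
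and every other element of $\Lambda$ crosses it an even number of times. So
$\Gamma_1$ contains an odd number of the $q_j$. Hence one of the $n$ pairs
$\{q_{2k-1},q_{2k}\}$ has one point in $\Gamma_1$ and the other in $\Gamma_2$.
We fix such a $k$.

Let $\delta_i(z)=d\big((x_0,z),F(\Gamma_i)\big)$. At $u(q_{2k-1})$ and
$u(q_{2k})$, the continuous function $\delta_1-\delta_2$ takes non-zero values
of opposite signs, so it vanishes at some $z_0$ strictly between them. The
triangle inequality gives $\delta_1+\delta_2>\frac2H$. Therefore
\begin{equation}\label{choice}
u(q_{2k-1})<z_0<u(q_{2k}),\qquad \delta_1(z_0)>\frac1H,\qquad
\delta_2(z_0)>\frac1H.
\end{equation}
These conditions are open, so by Sard's theorem we can move $z_0$ slightly and
assume that it is also a regular value of $y\mapsto u(x_0,y)$. The part of
$\partial\Ome$ outside $\Gamma_1\cup\Gamma_2$ lies in $\{|x|=a\}$, and
$a-|x_0|>\frac1H$. Thus $(x_0,z_0)$ satisfies the hypotheses of Lemma
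\ref{even}.

On a segment of $\ell\cap\overline{\Ome}$, the function $u-z_0$ changes sign at
each of its zeros. So its number of zeros has the same parity as the number of
end points of the segment where it is negative. By \eqref{choice}, the end
points where $u-z_0$ is negative are exactly $q_1,\dots,q_{2k-1}$. Summing over
the segments, we find that $u(x_0,y)=z_0$ has an odd number of solutions. This
contradicts Lemma \ref{even}.
\end{proof}

\section{Consequences on unbounded domains}
\label{sec2}

The uniqueness theorems of \cite{Ma1} concern domains that lie between the
graphs of two functions $b_-<b_+$ which are only continuous. In the proof of
Theorem \ref{estim}, the smoothness of $\partial\Ome$ serves only to find a
line $\ell$ that meets it in finitely many points and crosses it at each of
them. The graph of a continuous function of $x$ crosses every such line exactly
once. So the proof is unchanged if $\gamma_1$, $\gamma_2$ or both are
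continuous graphs. This covers the two places where the estimate is applied in
\cite{Ma1}, namely Proposition 3 and Theorem 5 there.

The inequality needed in the second place also follows directly from Lemma
\ref{even}.

\begin{prop}\label{gap}
Let $b_-<b_+$ be continuous on $[0,+\infty)$ and let
$\Ome=\{(x,y)\,|\,x>0,\ b_-(x)<y<b_+(x)\}$. Let $u$ be a solution of
\eqref{cmc} on $\Ome$, continuous on $\overline{\Ome}$, with boundary values
$f_\pm(x)=u(x,b_\pm(x))$. Suppose that $x_0>\frac1H$ and that
$|f_\pm(x)-f_\pm(x_0)|\le M$ whenever $|x-x_0|\le\frac1H$. Then
$$
|f_+(x_0)-f_-(x_0)|\le 2M+\frac2H.
$$
\end{prop}

\begin{proof}
Otherwise $y\mapsto u(x_0,y)$ has a regular value $z_0$ between $f_-(x_0)$ and
$f_+(x_0)$, at distance greater than $M+\frac1H$ from both. This value is taken
an odd number of times. Let $\Ome'=\Ome\cap\{x<2x_0\}$. Every point $(x,z)$ of
the compact set $F(\partial\Ome')$ satisfies $|x-x_0|>\frac1H$ or
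$|z-z_0|>\frac1H$. So Lemma \ref{even} applies to $\Ome'$ and gives a
contradiction.
\end{proof}

From this point, the uniqueness theorems \cite[Theorems 7 and 8]{Ma1} are
obtained as in that paper, by bounding the oscillation of a solution on the
segments $\overline{\Ome}\cap\{x=x_0\}$ and applying the growth estimate of
P.~Collin and R.~Krust \cite{CK}.

\end{document}
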